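\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\R{\mathbb{R}}
\def\mS{\mathbb{S}}
\def\ep{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Optimal Volume Bound for the Absence of Horizons\\ in Conformal Blow-ups of the Three-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a metric on $S^3$ with $R(g)\ge 6$ and $\Ric(g)\ge 2\ep g$, and let $G$ be the Green's function of its conformal Laplacian at a point $P$. For every $\ep\in(0,1]$ we find the optimal lower bound on the volume of $g$ that excludes closed minimal surfaces from $(S^3\setminus\{P\},G^4g)$. For $\ep=1$ this shows that the constant $\frac12$ in a theorem of Miao cannot be lowered. For $\ep<\frac34$ our bound is strictly smaller than the one his theorem gives. We also prove a conformally invariant criterion in dimension four, which extends Miao's theorem to simply connected Einstein $4$-manifolds.
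\end{abstract}

\section{Introduction}

A time-symmetric vacuum initial data set in general relativity is an asymptotically flat $3$-manifold of zero scalar curvature. Its apparent horizons are its closed minimal surfaces, which we simply call \emph{horizons}. If the manifold is diffeomorphic to $\R^3$, neither matter nor topology can account for a horizon, and one would like geometric criteria for its presence or absence.

Such data can be produced from conformal classes. Suppose that a metric $g$ on $S^3$ has positive Yamabe constant
\[
Y(S^3,[g])=\inf_{w\ne0}\frac{\int (8|\nabla w|^2+R(g)w^2)\,dV_g}{\left(\int w^6\,dV_g\right)^{1/3}},
\]
and let $G$ be the Green's function of $-8\Delta_g+R(g)$ at $P$. Then $(S^3\setminus\{P\},G^4g)$ is asymptotically flat and scalar flat. We call it the \emph{blow-up at $P$}. Up to scale it depends only on $[g]$ and $P$.

Beig and \'O Murchadha \cite{BO} and Yan \cite{Yan} found horizons in the blow-up when the scalar curvature of $g$ is suitably small. In the opposite direction, Miao \cite{Miao} proved that there is no horizon if $\Ric(g)\ge2g$ and $\Vol(g)\ge\frac12\Vol(\mS^3)$, where $\mS^n$ is the unit sphere. It suffices that the supremum of the volumes of the metrics $\bar g\in[g]$ with $\Ric(\bar g)\ge 2\bar g$ satisfy this bound. We know of no later improvement. Miao also found horizons for collapsing Berger spheres, but their normalized volumes tend to zero, so they do not test the constant $\frac12$.

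We determine whether $\frac12$ is optimal, and what replaces it when the Ricci bound is relaxed while the scalar curvature bound is kept. For $0<\ep\le1$ and $0<c\le1$ put
\begin{equation}\label{z}
b=\sqrt{\frac{1-c}{3(1-\ep)}},\qquad
z_c(r)=\begin{cases}c-\ep r^2,& 0\le r\le b,\\[2pt]
1-r^2-2(1-\ep)b^3/r,& r> b,\end{cases}
\end{equation}
with $b=\infty$ if $\ep=1$. Let $a_c$ be the positive zero of $z_c$, and define
\[
\nu_\ep(c)=\frac4\pi\int_0^{a_c}\frac{r^2\,dr}{\sqrt{z_c(r)}},\qquad
\Lambda(\ep)=\max_{0<c\le1/2}\nu_\ep(c).
\]

\begin{thm}\label{main}
Let $0<\ep\le1$, and consider smooth metrics $g$ on $S^3$ with
\begin{equation}\label{curv}
R(g)\ge6,\qquad \Ric(g)\ge2\ep g.
\end{equation}
\begin{enumerate}
\item[(i)] If $\Vol(g)\ge\Lambda(\ep)\Vol(\mS^3)$, then no blow-up of $[g]$ has a horizon.
\item[(ii)] For every $\theta<\Lambda(\ep)$ there is such a metric with $\Vol(g)>\theta\Vol(\mS^3)$ whose blow-up at some point has an embedded horizon.
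\end{enumerate}
Moreover, $\Lambda(\ep)=\frac12\ep^{-3/2}$ for $\ep\ge\frac34$, and $\Lambda(\ep)<\frac12\ep^{-3/2}$ for $\ep<\frac34$.
\end{thm}

After rescaling, Miao's theorem gives (i) with the threshold $\frac12\ep^{-3/2}$. So his bound is optimal exactly when $\ep\ge\frac34$, in particular in its original case $\ep=1$. For $\ep=\frac12$ it requires the volume $\sqrt2\,\Vol(\mS^3)$, which no metric satisfying (\ref{curv}) has, whereas $\Lambda(\frac12)<1$. (Numerically $\Lambda(\frac12)\approx0.87$; this value is not used.)

The numbers $\nu_\ep(c)$ are the normalized volumes of the ``footballs'' of Bray \cite{Bray}, who used them to bound the volume from above under (\ref{curv}). For (i) we derive from his differential inequalities a sharp lower bound for the Yamabe constant. It generalizes the bound of Ilias \cite{Ilias} used in \cite{Miao}. We then apply the estimate of Bray and Neves \cite{BN}, as Miao does. For (ii) we show that an edge of cone angle less than $\pi$ forces a horizon. We place a smoothed edge near the tip of a football, using a device of Colding and Naber \cite{CN}.

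The estimate of Bray and Neves is three-dimensional. In dimension four there is a substitute. Let $E$ be the trace-free Ricci tensor and $\sigma_2=R^2/96-|E|^2/8$. The integral of $\sigma_2$ is conformally invariant and equals $4\pi^2$ on $\mS^4$. The blow-up metric is now $G^2g$, with $G$ the Green's function of $-6\Delta_g+R(g)$.

\begin{thm}\label{four}
Let $(M^4,g)$ be closed and connected, with positive Yamabe constant. If some blow-up contains a closed embedded minimal hypersurface, then $\int_M\sigma_2\,dV_g\le2\pi^2$. Equality holds for the round $\R P^4$, and the inequality is strict if $M$ is simply connected.

In particular, no such hypersurface exists if $M$ is simply connected, $\Ric(g)=3g$ and $\Vol(g)\ge\frac12\Vol(\mS^4)$.
\end{thm}

The last statement applies to the standard Einstein metrics on $\mathbb{C}P^2$ and $S^2\times S^2$. We do not settle whether the conditions $\Ric\ge(n-1)g$ and $\Vol>\frac12\Vol(\mS^n)$ alone exclude horizons when $n\ge4$.

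\section{Curvature bounds, volume and the Yamabe constant}

We begin with the model spaces. Set
\[
\Theta(r,z)=\max\Big\{2\ep r,\ \frac{z+3r^2-1}{r}\Big\}.
\]
From (\ref{z}) one checks that $z_c$ is $C^1$, increases with $c$, and solves $z_c'=-\Theta(r,z_c)$. The maximum is given by its first entry for $r\le b$ and by its second for $r\ge b$. The map $c\mapsto a_c$ is an increasing homeomorphism of $(0,1]$. The function $\nu_\ep$ is continuous and tends to $0$ as $c\to0$.

Solve $f'=\sqrt{z_c(f)}$, $f(0)=0$, until $f$ reaches $a_c$, and extend $f$ by reflection to an interval $[0,T]$. Then $f$ is $C^2$ and $2f''=-\Theta(f,f'^2)$. The \emph{football} $\mathcal F_c$ is $[0,T]\times S^2$ with the metric $dt^2+f^2g_{\mS^2}$. Its volume is $\nu_\ep(c)\Vol(\mS^3)$, and it has two conical tips if $c<1$.

For any metric of this form, the radial Ricci curvature, the tangential Ricci curvature and the scalar curvature are
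\begin{equation}\label{warp}
-\frac{2f''}{f},\qquad -\frac{f''}{f}+\frac{1-f'^2}{f^2},\qquad -\frac{4f''}{f}+\frac{2(1-f'^2)}{f^2}.
\end{equation}
Since $f'^2+\ep f^2\le c\le 1$, the football satisfies (\ref{curv}) away from its tips.

\begin{prop}\label{yam}
Let $(M^3,g)$ be closed and connected and satisfy (\ref{curv}). Let $0<\kappa\le1$. If $\Vol(g)\ge\max_{c\le\kappa}\nu_\ep(c)\,\Vol(\mS^3)$, then
\[
Y(M,[g])\ge\kappa^{2/3}\,Y(\mS^3).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the model inequality.} We claim that every Lipschitz function $w=w(t)$ on $\mathcal F_c$ satisfies
\begin{equation}\label{model}
\int_{\mathcal F_c}(8|\nabla w|^2+6w^2)\,dV\ge c^{2/3}\,Y(\mS^3)\Big(\int_{\mathcal F_c}w^6\,dV\Big)^{1/3}.
\end{equation}
The metric $\tilde g=dt^2+c^{-1}f^2g_{\mS^2}$ has constant curvature near both poles and extends to a $C^2$ metric on $S^3$. Being rotationally symmetric, it is conformal to $\mS^3$. By (\ref{warp}), its scalar curvature is $6\ep$ where $f\le b$, and $6-2(1-c)/f^2$ where $f\ge b$. Thus $R(\tilde g)\le6$. Since $dV=c\,dV_{\tilde g}$, and radial gradients have the same length in both metrics, (\ref{model}) follows from $Y(S^3,[\tilde g])=Y(\mS^3)$.

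\smallskip
\emph{Step 2: the isoperimetric profile.} This step follows Bray \cite{Bray}; see also \cite[\S\S2, 5]{BGLZ}. Let $V_0=\Vol(g)$, and let $I(V)$ be the least area enclosing volume $V$ in $M$. The function $I$ is continuous, $I(V)=I(V_0-V)$, and $I(V)\sim(36\pi)^{1/3}V^{2/3}$ as $V\to0$. Each value is realized by a smooth surface $\Sigma$ of constant mean curvature $H$, which is connected because $\Ric>0$.

The areas of the surfaces parallel to $\Sigma$ give a smooth function $J\ge I$ that touches $I$ at $V$. At that point,
\[
J'=H,\qquad J^2J''=-\int_\Sigma\big(|\mathrm{II}|^2+\Ric(N,N)\big),
\]
where $N$ is the unit normal. The integrand is at least $2\ep+\frac12H^2$. By the Gauss equation it is also at least $3-K_\Sigma+\frac34H^2$, and $\int K_\Sigma\le4\pi$. Therefore
\[
JJ''\le-2\ep-\tfrac12J'^2,\qquad JJ''\le\frac{4\pi}{J}-3-\tfrac34J'^2.
\]

Write $I=4\pi r^2$, and regard $y=r^3$ as a function of $v=3V/4\pi$. The two inequalities become
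\[
6r^2y''\le-\Theta(r,y'^2)
\]
in the sense of upper barriers. So $y$ is strictly concave, and the inequality holds almost everywhere. On $[0,V_0/2]$ the radius $r$ increases from $0$ to some value $a$. There we regard $z=y'^2$ as a function of $r$. It is nonincreasing, so the singular part of its derivative is nonpositive. Hence
\begin{equation}\label{ode}
z'\le-\Theta(r,z)\ \text{ as distributions on }(0,a),\qquad z(0+)=1.
\end{equation}
The volume at which the profile reaches the value $4\pi r^2$ is
\begin{equation}\label{vol}
V(r)=4\pi\int_0^r\frac{s^2\,ds}{\sqrt{z(s)}},\qquad V(a)=\frac{V_0}2.
\end{equation}

By (\ref{ode}), $r(1-z-r^2)$ is nondecreasing and tends to $0$ at $r=0$. This gives $a\le1$, so $a=a_{c_1}$ for some $c_1\in(0,1]$. Put $D=z-z_{c_1}$. Then $D'\le |D|/r$, so $rD$ is nonincreasing as long as $D<0$. Since $D(a-)\ge0$, the function $D$ is never negative. Thus $z\ge z_{c_1}$, and (\ref{vol}) yields
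\[
\theta_0:=V_0/\Vol(\mS^3)\le\nu_\ep(c_1).
\]
The inequality is strict if $c_1<1$, because $z(0+)=1>z_{c_1}(0)$.

\smallskip
\emph{Step 3: a football of the same volume.} If $c_1<\kappa$, then $\theta_0<\nu_\ep(c_1)$ contradicts the hypothesis. So $c_1\ge\kappa$ and $\nu_\ep(\kappa)\le\theta_0\le\nu_\ep(c_1)$. Choose $c\in[\kappa,c_1]$ with $\nu_\ep(c)=\theta_0$.

Let $I_c(V)$ be the area of the sphere $\{t=\text{const}\}$ that encloses volume $V$ in $\mathcal F_c$. We have $z\ge z_{c_1}\ge z_c$ on $(0,a_c)$. By (\ref{vol}), $I$ therefore reaches each value $4\pi r^2$, $r\le a_c$, no later than $I_c$ does. Hence $I\ge I_c$ on $[0,V_0/2]$, and by symmetry on $[0,V_0]$.

\smallskip
\emph{Step 4: rearrangement.} Given a Lipschitz function $w\ge0$ on $M$, let $w^*(t)$ be the nonincreasing function on $\mathcal F_c$ that is equimeasurable with $w$. Since $I\ge I_c$, the P\'olya--Szeg\H{o} argument (see \cite{BM,Ilias}) shows that $w^*$ is Lipschitz and $\int|\nabla w^*|^2\le\int|\nabla w|^2$. Using $R(g)\ge6$ and (\ref{model}), we get
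\[
\int_M(8|\nabla w|^2+R(g)w^2)\ge\int_{\mathcal F_c}(8|\nabla w^*|^2+6w^{*2})\ge c^{2/3}Y(\mS^3)\Big(\int_Mw^6\Big)^{1/3}.
\]
As $c\ge\kappa$, the proposition follows.
\end{proof}

We next compare $\Lambda$ with Miao's threshold. The warping function of $\mathcal F_c$ satisfies $f''\le-\ep f$ and $f'(0)=\sqrt c$. By Sturm comparison, $T\le\pi/\sqrt\ep$ and $f\le\sqrt{c/\ep}\,\sin(\sqrt\ep\,t)$. Therefore
\begin{equation}\label{sturm}
\nu_\ep(c)\le c\,\ep^{-3/2},\qquad\text{with equality if and only if }c\le\frac{\ep}{3-2\ep},
\end{equation}
the last condition being equivalent to $a_c\le b$. It holds for $c=\frac12$ exactly when $\ep\ge\frac34$. This proves the last assertion of Theorem \ref{main}.

\begin{rem}
Bray's optimal upper bound for $\Vol(g)/\Vol(\mS^3)$ under (\ref{curv}) is $\max_{c\le1}\nu_\ep(c)$. It equals $1$ for $\ep\ge\ep_0$, where $\ep_0\le\frac12$ by \cite{GV} and numerically $0.134<\ep_0<0.135$.

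We have $\Lambda(\ep)<1$ for all $\ep>\ep_0$. Indeed, the comparison in Step 2 shows that an $\ep$-football with $c\le\frac12$ has strictly less volume than the $\ep_0$-football with the same equatorial radius.

On the other hand, (\ref{sturm}) gives $\Lambda(\ep)\ge\ep^{-1/2}/(3-2\ep)$ for $\ep\le\frac34$, so $\Lambda(\ep)\to\infty$ as $\ep\to0$. By Theorem \ref{main}(ii), no lower volume bound excludes horizons if one assumes only $R\ge6$ and $\Ric>0$.
\end{rem}

\section{Non-existence of horizons}

We quote the following consequence of the inverse mean curvature flow argument of Bray and Neves \cite{BN}. It is proved in this form in \cite[Section 3]{Miao}.

\begin{prop}[Bray--Neves, Miao]\label{bn}
Let $[g]$ be a conformal class on $S^3$ with positive Yamabe constant. If a blow-up of $[g]$ has a horizon, then $Y(S^3,[g])<2^{-2/3}\,Y(\mS^3)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(i)]
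Proposition \ref{yam} with $\kappa=\frac12$ gives $Y(S^3,[g])\ge2^{-2/3}Y(\mS^3)$. By Proposition \ref{bn} there is no horizon.
\end{proof}

For $\ep=1$ we have $\nu_1(c)=c$. Letting $\kappa\uparrow\frac12$ in Proposition \ref{yam} then also recovers Miao's formulation with a supremum over the conformal class.

\section{Examples with horizons}

The horizons come from a singular space. For $0<\alpha<1$ let $S_\alpha$ be $S^3$ with the metric
\[
g_\alpha=d\rho^2+\cos^2\!\rho\,d\tau^2+\sin^2\!\rho\,d\varphi^2,
\]
where $0\le\rho\le\frac\pi2$, $\tau\in\R/2\pi\mathbb Z$ and $\varphi\in\R/2\pi\alpha\mathbb Z$. It has curvature $1$ off the edge $\mathcal E=\{\rho=0\}$, where the cone angle is $2\pi\alpha$. Let $P$ be the point $\rho=\frac\pi2$, $\varphi=0$.

The metric $g_\alpha$ is bi-Lipschitz to a smooth metric and is smooth near $P$. So $-8\Delta+6$ has a unique Green's function $G\sim1/\mathrm{dist}(P,\cdot)$ that is of class $W^{1,2}$ away from $P$. By the De Giorgi--Moser theory, $G$ is continuous and positive away from $P$. By uniqueness, it is independent of $\tau$ and even in $\varphi$. Put $h=G^4g_\alpha$.

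\begin{prop}\label{barrier}
If $\alpha<\frac12$, there is a compact neighborhood $K$ of $P$ in $S_\alpha\setminus\mathcal E$ with the following property. Let $g_j$ be smooth metrics on $S^3$ with positive Yamabe constant. Suppose that a fixed open set $O\supset K$ is embedded in each $(S^3,g_j)$, and that the blow-up metrics $h_j$ at $P$ converge to $h$ in $C^1_{loc}(O\setminus\{P\})$. Then $h_j$ has an embedded horizon for all large $j$.
\end{prop}

\begin{proof}
\emph{Step 1: regularity at the edge.} Write $G=\sum_{k\ge0}G_k(\rho)\cos(k\varphi/\alpha)$. With $m=k/\alpha$, the coefficient $G_k$ is bounded near $\rho=0$ and solves
\[
G_k''+(\cot\rho-\tan\rho)G_k'-\Big(\frac{m^2}{\sin^2\rho}+\frac34\Big)G_k=0.
\]
The indicial roots are $\pm m$. Hence $G_0$ is a smooth function of $\rho^2$, and $G_k(0)=0$ for $k\ge1$.

The operator on the left sends $\sin^m\rho$ to $-(m^2+2m+\frac34)\sin^m\rho$. By the maximum principle, $|G_k(\rho)|\le C(\sin\rho/\sin\frac\pi4)^{k/\alpha}$ for $\rho\le\frac\pi4$, with $C$ independent of $k$. Summing over $k\geq1$ and using $1/\alpha>2$, we get $|G-G_0|\le C\rho^2$ near $\mathcal E$. Interior estimates on balls of radius comparable to $\rho$ now show that $\nabla G$ and $\nabla^2G$ are bounded outside any neighborhood of $P$.

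\smallskip
\emph{Step 2: barriers.} Cut $S_\alpha$ open along $\varphi=\pi\alpha$. The result is the wedge
\[
W=\{\ell_+\ge0,\ \ell_-\ge0\}\subset\mS^3,\qquad \ell_\pm=\sin\rho\,\sin(\pi\alpha\mp\varphi).
\]
The $\ell_\pm$ are restrictions of linear functions on $\R^4$, so $\nabla^2\ell_\pm=-\ell_\pm g_{\mS^3}$. Because $2\pi\alpha<\pi$, each face $W\cap\{\ell_\pm=0\}$ is a closed hemisphere of a great sphere.

Consider $\ell=\ell_+$. Since $G$ is even about $\varphi=\pi\alpha$, the function $\langle\nabla G,\nabla\ell\rangle$ vanishes on the face. A point of $W$ is joined to the face by a $\varphi$-arc of length $(\pi\alpha-\varphi)\sin\rho\le C\ell$; here we use $2\pi\alpha<\pi$ again. By Step 1,
\begin{equation}\label{lip}
|\langle\nabla\log G,\nabla\ell\rangle|\le C\ell
\end{equation}
at all points of $W$ where $\ell$ is small.

The face is a disc. So there is a smooth function $\xi$ on $\mS^3$ whose restriction to the great sphere $\{\ell=0\}$ has no critical point on the face. Put $u=e^{k\xi}$ and $\Phi=\ell-su$ for small $s>0$. On the surface $W\cap\{\Phi=0\}$, let $\mathcal T$ be the tangent plane, let $N=-\nabla\Phi/|\nabla\Phi|$, and let $H=\dv N$. The mean curvature with respect to $h$ is $G^{-2}(H+4\partial_N\log G)$. By (\ref{lip}),
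\begin{align*}
|\nabla\Phi|\,(H+4\partial_N\log G)
&=2su+s\tr_{\mathcal T}\nabla^2u-4\langle\nabla\log G,\nabla\ell-s\nabla u\rangle\\
&\ge su\,\big(k^2|\nabla^{\mathcal T}\xi|^2-Ck-C\big),
\end{align*}
with $C$ independent of $k$ and of small $s$. As $s\to0$, the points of the surface and their tangent planes approach those of the face. So the right side is positive if we first fix $k$ large and then take $s$ small.

Let $\psi_+=\ell_+/u$, and let $\psi_-$ be its reflection under $\varphi\mapsto-\varphi$. We have found $s_0>0$ such that the level sets $W\cap\{\psi_\pm=s\}$, $0<s\le2s_0$, have positive $h$-mean curvature in the direction of decreasing $\psi_\pm$. We may assume $\psi_\pm(P)>2s_0$. Define
\[
K=W\cap\{\psi_+\ge s_0,\ \psi_-\ge s_0\}.
\]
This is a compact subset of the interior of $W$.

\smallskip
\emph{Step 3: minimization.} From now on we use the metric $h_j$, with $j$ large. By the $C^1$ convergence, the unit fields $X_\pm=-\nabla\psi_\pm/|\nabla\psi_\pm|$ have positive divergence on $K\cap\{\psi_\pm\le2s_0\}$. Let $\mathcal B\subset K$ be the exterior of a very large coordinate sphere in the end of $h_j$. Minimize perimeter among the sets $U$ with $\mathcal B\subset U\subset K$.

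For almost every $s\in(s_0,2s_0)$, the divergence theorem gives
\[
\mathrm{Per}(U\cap\{\psi_\pm\ge s\})\le\mathrm{Per}(U)-\int_{U\cap\{\psi_\pm<s\}}\dv X_\pm.
\]
So a minimizer stays away from $\partial K$. Large coordinate spheres are mean convex, and the same argument applied to the complement of $U$ keeps $\partial U$ away from $\partial\mathcal B$. Thus $\partial U$ is nonempty, compact and locally area minimizing. It is therefore a smooth closed embedded minimal surface.
\end{proof}

Let $X$ be the product of a line and a flat cone of angle $2\pi\alpha$. Off its edge, $X$ is $X^\circ=\{r>0,\ |x|<1,\ \vartheta\in\R/2\pi\mathbb Z\}$ with the metric
\[
g_X=dr^2+r^2\Big(\frac{dx^2}{1-x^2}+\alpha^2(1-x^2)\,d\vartheta^2\Big).
\]
The next proposition places large pieces of $X$ in almost extremal metrics. Its key device is to vary the cross-section of a cone slowly while keeping its area form fixed, as in \cite[Lemma 2.1]{CN}.

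\begin{prop}\label{metrics}
Let $0<c<\alpha<1$. There are smooth metrics $g_j$ on $S^3$ that satisfy (\ref{curv}), with $\Vol(g_j)\to\nu_\ep(c)\Vol(\mS^3)$, and that have the following property. There are constant multiples $\hat g_j$ of $g_j$, and embeddings into $S^3$ of open sets exhausting $X^\circ$, under which $\hat g_j\to g_X$ in $C^\infty_{loc}(X^\circ)$.
\end{prop}

\begin{proof}
\emph{Step 1: cross-sections.} Let $q$ be smooth on $[-1,1]$ and positive inside, with $q(\pm1)=0$ and $q'(\pm1)=\mp2$. Then
\[
\gamma[q]=q^{-1}dx^2+q\,d\vartheta^2
\]
is a smooth metric on $S^2$, with area form $dx\,d\vartheta$ and Gauss curvature $-q''/2$. The choice $q=1-x^2$ gives $\mS^2$.

Let $\eta_j\ge0$ be smooth, with integral $1$ and support in $(1-\frac1j,1)$. Define $q_j$ by
\[
q_j''=-2\alpha-2(1-\alpha)\big(\eta_j(x)+\eta_j(-x)\big),\qquad q_j(\pm1)=0.
\]
Then $q_j'(\pm1)=\mp2$, and $q_j\to\alpha(1-x^2)$ in $C^\infty_{loc}(-1,1)$. The metrics $\gamma_s=\gamma[(1-s)(1-x^2)+sq_j]$, $0\le s\le1$, have a common area form and curvature at least $\alpha$.

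\smallskip
\emph{Step 2: a neck.} Fix a smooth function $\beta:[0,1]\to[0,1]$ that vanishes near the endpoints and equals $1$ on $[\frac13,\frac23]$. Choose $\delta=\delta_j\to0$ with $\delta>0$ and $\sqrt\alpha(1-3\delta)>\sqrt c$. For $L\ge1$, consider on $[1,e^L]\times S^2$ the metric
\[
dr^2+F(r)^2\,\gamma_{\beta(L^{-1}\log r)},\qquad F(r)=\sqrt\alpha\,r\,\big(1-\delta-\delta L^{-1}\log r\big).
\]
Here $\sqrt c<F'\le\sqrt\alpha(1-\delta)$ and $F''=-\sqrt\alpha\,\delta/(Lr)$.

The slices have shape operator $(F'/F)\,\mathrm{Id}+B$, where $B=\frac12\gamma^{-1}\partial_r\gamma$. The tensor $B$ is trace-free because the area form is fixed. For unit vectors $e$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric(\partial_r,\partial_r)&=-\frac{2F''}F-|B|^2\ \ge\ \frac{2\delta}{Lr^2}-\frac{C}{L^2r^2},\\
|\Ric(\partial_r,e)|&=|(\dv B)(e)|\ \le\ \frac{C}{Lr^2},\\
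\Ric(e,e)&=\frac{K_\gamma-F'^2}{F^2}-\frac{F''}F-\Big\langle\Big(\partial_rB+\frac{2F'}FB\Big)e,e\Big\rangle\ \ge\ \frac{\delta}{r^2}-\frac{C}{Lr^2}.
\end{align*}
The constant $C$ depends on $j$ but not on $L$. The product of the two diagonal bounds has order $L^{-1}r^{-4}$, while the square of the mixed term is $O(L^{-2}r^{-4})$. So we can fix $L=L_j\ge j$ for which $\Ric>0$. After we multiply the metric by $\lambda^2$, with $\lambda$ small, the neck has $\Ric>2$.

\smallskip
\emph{Step 3: gluing.} Both ends of the neck are rotationally symmetric, with radii $O(\lambda)$. Attach a small geodesic ball of $\mS^3$ to the narrow end. Remove from $\mathcal F_c$ a neighborhood of each tip, and attach the wide end of a capped neck in its place, matching the radii. As $\lambda\to0$, the total volume tends to that of $\mathcal F_c$.

Near each junction the metric is $dt^2+f^2g_{\mS^2}$. Moving away from the pole, $f'$ jumps downward: first from nearly $1$ to $F'<\sqrt\alpha$, and then from $F'$ to at most $\sqrt c$. So locally $f=\min(f_1,f_2)$, where $f_1$ and $f_2$ are smooth, cross transversally, and both satisfy (\ref{curv}). Replace $f$ by
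\[
\tfrac12\big(f_1+f_2-m_\eta(f_1-f_2)\big),
\]
where $m_\eta$ is smooth and convex and $m_\eta(s)=|s|$ for $|s|\ge\eta$. Where $f$ has changed, $f-f_i=O(\eta)$, and for some function $\mu$ with values in $[0,1]$,
\[
f''\le\mu f_1''+(1-\mu)f_2'',\qquad f'^2\le\mu f_1'^2+(1-\mu)f_2'^2.
\]
By (\ref{warp}), the bounds (\ref{curv}) persist up to an error $O(\eta)$, with $\lambda$ fixed.

The football is $C^2$, and it is smooth except where $f=b$. We smooth it there by a $C^2$-small change. Multiplying the metric by a constant slightly less than $1$ then restores (\ref{curv}) exactly. Taking $\lambda$, and then the smoothing errors, small enough in terms of $j$, we obtain $g_j$ with the stated volume limit.

Finally, rescale $g_j$ so that the middle slice of one neck lies at $r=1$. On $e^{-L_j/6}\le r\le e^{L_j/6}$ the rescaled metric is
\[
\hat g_j=dr^2+\alpha r^2\big(1-\tfrac32\delta_j-\delta_jL_j^{-1}\log r\big)^2\,\gamma[q_j].
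\]
This converges to $g_X$ in $C^\infty_{loc}(X^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By continuity of $\nu_\ep$, we can choose $c<\alpha<\frac12$ with $\nu_\ep(c)>\theta$. Let $g_j$ and $\hat g_j$ be given by Proposition \ref{metrics}. For large $j$ we have $\Vol(g_j)>\theta\Vol(\mS^3)$, so it remains to verify the hypothesis of Proposition \ref{barrier}.

Stereographic projection from a point of $\mathcal E$ identifies $S_\alpha$ minus that point with $X$. Under this map $g_\alpha=\omega^4g_X$, where $\omega^2=2/(1+r^2)$, and $P$ lies at $r=1$, $x=0$. The function $\Gamma=\omega G$ is harmonic on $X^\circ\setminus\{P\}$, with a unit pole at $P$, and $h=\Gamma^4g_X$. Since $G$ and $\nabla G$ are bounded on $S_\alpha$ away from $P$, we have $\Gamma\in L^6$ and $\nabla\Gamma\in L^2$ outside a neighborhood of $P$.

Let $\Gamma_j$ be the Green's function of $\mathcal L_j=-8\Delta_{\hat g_j}+R(\hat g_j)$ on $S^3$, with a unit pole at $P$. We claim that $\Gamma_j\to\Gamma$ in $C^\infty_{loc}(X^\circ\setminus\{P\})$.

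Fix a small ball about $P$ in $X^\circ$, and a cutoff function $\chi$ supported in it and equal to $1$ near $P$. Let $\Gamma_j^0$ be the Dirichlet Green's function of $\mathcal L_j$ on this ball, and put $w_j=\Gamma_j-\chi\Gamma_j^0$. The functions $\mathcal L_jw_j$ are supported in a fixed annulus and converge smoothly. By Proposition \ref{yam}, the Yamabe constants of the $g_j$ are bounded below by some $Y_0>0$. Hence
\[
Y_0\|w_j\|_{L^6}^2\le\int\big(8|\nabla w_j|^2+R(\hat g_j)w_j^2\big)=\int w_j\mathcal L_jw_j\le C\|w_j\|_{L^6}.
\]
Since $R(\hat g_j)\ge0$, both $\|w_j\|_{L^6}$ and $\|\nabla w_j\|_{L^2}$ are bounded. By elliptic estimates, every subsequence of $\Gamma_j$ has a further subsequence converging to $\Gamma+w$, where $w$ is harmonic on $X^\circ$, $w\in L^6$ and $\nabla w\in L^2$.

To see that $w=0$, let $\bar w$ be the truncation of $w$ at the levels $\pm n$. Test the equation with $\zeta_1\zeta_2\bar w$, where $\zeta_1$ vanishes near the edge and $\zeta_2$ cuts off on a large annulus $A=\{r_0\le r\le2r_0\}$. The edge has codimension two, so logarithmic cutoffs give $\zeta_1\to1$ and $\nabla\zeta_1\to0$ in $L^2_{loc}$. We are left with
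\[
\int\zeta_2|\nabla\bar w|^2\le\|\nabla w\|_{L^2}\,\|w\|_{L^6(A)}\,\|\nabla\zeta_2\|_{L^3}.
\]
The right side tends to $0$ as $r_0\to\infty$. So $w$ is constant, and $w\in L^6$ forces $w=0$. This proves the claim.

The blow-up metrics $\Gamma_j^4\hat g_j$ therefore converge to $h$ in $C^\infty_{loc}(X^\circ\setminus\{P\})$. By Proposition \ref{barrier}, they have embedded horizons for large $j$.
\end{proof}

\begin{rem}
The same metrics show that Propositions \ref{yam} and \ref{bn} are sharp. The function $\omega$ has Yamabe quotient $\alpha^{2/3}Y(\mS^3)$ on $X$. The cutoffs above approximate it by functions compactly supported in $X^\circ$, so
\[
\limsup_{j\to\infty}Y(S^3,[g_j])\le\alpha^{2/3}Y(\mS^3).
\]
Taking $c<\alpha<\kappa$, we see that the volume threshold in Proposition \ref{yam} is optimal for every $\ep$ and $\kappa$. Taking $\ep=1$ and $c\uparrow\frac12$, we obtain classes with horizons whose Yamabe constants tend to $2^{-2/3}Y(\mS^3)$.
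\end{rem}

\section{A criterion in dimension four}

Gursky \cite{Gursky} proved that $\int_M\sigma_2\le4\pi^2$ when the Yamabe constant is positive; see \cite{Seshadri} for an approach through the blow-up. We show that a horizon halves this bound. The conformal factors $1\pm\phi$ used below are those of Bunting and Masood-ul-Alam \cite{BMA}.

\begin{proof}[Proof of Theorem \ref{four}]
Let $h=G^2g$, and let $A=\frac12(\Ric-\frac16Rh)$ be its Schouten tensor, so that $\sigma_2(h)=\frac12((\tr A)^2-|A|^2)$. The Schouten tensor of $e^{2w}h$ is
\[
A-\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2h.
\]
The Bianchi and Bochner identities then give the standard formula
\begin{equation}\label{div}
\sigma_2(e^{2w}h)\,dV_{e^{2w}h}=\big(\sigma_2(h)+\dv Z(w)\big)\,dV_h,
\end{equation}
where
\[
Z(w)=A\nabla w-(\tr A)\nabla w+\tfrac12\big(\Delta w\,\nabla w-\nabla^2w\,\nabla w\big)+\tfrac12|\nabla w|^2\nabla w.
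\]

We may assume that $g$ has conformal normal coordinates at $P$. In the inverted coordinates $y$ we then have $h=\delta+O_2(|y|^{-2})$ and $G=|y|^2(1+O_2(|y|^{-2}))$ \cite{LP}. Here $O_2$ includes the corresponding decay of two derivatives.

Suppose that $w=-2\log|y|+\mathrm{const}+O_2(|y|^{-s})$ for some $s>0$. Then the radial component of $Z(w)$ is $(2+o(1))|y|^{-3}$, so its flux at infinity is $4\pi^2$. Taking $w=-\log G$ and using $R(h)=0$, we obtain
\begin{equation}\label{total}
\int_M\sigma_2(g)\,dV_g=4\pi^2-\frac18\int_{M\setminus\{P\}}|\Ric(h)|^2\,dV_h.
\end{equation}

Let $\Sigma$ be a connected closed embedded minimal hypersurface of $h$. Let $\Omega$ be the metric completion of the unbounded component of its complement. Then $\partial\Omega$ is compact and minimal. Let $\phi$ be the harmonic function on $\Omega$ that vanishes on $\partial\Omega$ and tends to $1$ at infinity. We have $0\le\phi<1$, and
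\[
1-\phi=C|y|^{-2}+O_2(|y|^{-2-s})
\]
for some $C,s>0$.

Put $w_\pm=\log(1\pm\phi)$. Both metrics $h_\pm=e^{2w_\pm}h$ are scalar flat. The flux of $Z(w_+)$ at infinity is $0$, and that of $Z(w_-)$ is $4\pi^2$.

On $\partial\Omega$ we have $w_\pm=0$ and $\nabla w_+=-\nabla w_-$. So the linear and cubic terms cancel in $Z(w_+)+Z(w_-)$. The normal component of each quadratic term is $\frac12H(\partial_Nw_\pm)^2$, which vanishes because $H=0$. Integrating (\ref{div}) over $\Omega$ for both signs and adding, we find
\begin{equation}\label{half}
\int_\Omega|\Ric(h)|^2\,dV_h=16\pi^2+\frac12\sum_\pm\int_\Omega|\Ric(h_\pm)|^2\,dV_{h_\pm}.
\end{equation}
Together with (\ref{total}), this gives $\int_M\sigma_2\le2\pi^2$.

The round $\R P^4$ attains this value. Its blow-up is the quotient of the Schwarzschild manifold by a free involution, and it contains a minimal $\R P^3$.

Now suppose that $M$ is simply connected and that equality holds. Then $\Sigma$ separates $M$. By (\ref{total}) and (\ref{half}), $\Ric(h)=0$ on the bounded side of $\Sigma$, and hence on $\Sigma$. Also $\Ric(h_\pm)=0$ on $\Omega$. But along $\Sigma$ the conformal transformation law gives
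\[
\Ric(h_+)+\Ric(h_-)=2\Ric(h)+8\,d\phi\otimes d\phi-2|\nabla\phi|^2h.
\]
So $\nabla\phi=0$ on $\Sigma$, which contradicts the Hopf lemma.

Finally, if $\Ric(g)=3g$, then $\int_M\sigma_2=\frac32\Vol(g)$. This is at least $2\pi^2$ when $\Vol(g)\ge\frac12\Vol(\mS^4)=\frac43\pi^2$.
\end{proof}

\end{document}
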